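\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
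\newtheorem{remark}[theorem]{Remark}

\title[Diophantine irreducibility criteria]{Diophantine Irreducibility Criteria for Global Fields and for Function Fields over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of results}

For a field $K$ and an integer $n>0$, put
\[ R_n(K)=\{(c_0,\dotsc,c_{n-1})\in K^n \colon Z^n+c_{n-1}Z^{n-1}+\dotsb+c_0 \text{ has no root in } K\}. \]
Dittmann (\cite{Dit18}) showed that $R_n(K)$ is diophantine when $K$ is a global field. Using a reciprocity law in top cohomological degree, we extend and sharpen his result as follows.

\begin{theorem*}
Let $n>0$.
\begin{enumerate}
\item If $K$ is a finitely generated extension of a non-archimedean local field, then $R_n(K)$ is diophantine.
\item If $K$ is a global field, then $R_n(K)$ has a diophantine definition by one polynomial whose degree and number of variables are bounded in terms of $n$ alone.
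\end{enumerate}
\end{theorem*}

Here a subset of $K^n$ is \emph{diophantine} if it is the projection of the set of $K$-solutions of finitely many polynomial equations over $K$. It is the same to ask for an existential, or a positive existential, definition with parameters. We identify monic polynomials with their tuples of coefficients, and say that $K$ has \emph{property} (D) if $R_n(K)$ is diophantine for all $n$.

Part (1) has no restriction on the transcendence degree or the characteristic. It applies, for example, to the function field of any variety over $\Q_2$ or $\F_2(\!(x)\!)$. The same proof covers other base fields, among them $\C(\!(x)\!)$, $\R(\!(x)\!)$ and the pseudofinite fields of characteristic not $2$; see Theorem \ref{thmGeneral} and Proposition \ref{propExamples}.

\begin{corollary*}
Let $K$ be finitely generated over a non-archimedean local field. Then the non-$n$-th powers in $K$ form a diophantine set. So do the irreducible polynomials of bounded degree in a given number of variables, and the tuples of a given length of such bounded-degree polynomials, irreducible or not, which generate a prime ideal.
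\end{corollary*}

\begin{corollary*}
For $K$ as in the previous corollary, any inclusion $K^\ast\subseteq K^{\ast\ast}$ between elementary extensions of $K$ is a regular field extension.
\end{corollary*}

Part (2) is a uniformity statement:

\begin{corollary*}
For each $n$ there is one existential formula which defines $R_n(K)$ in every global field $K$, for a choice of parameters depending on $K$. In particular, every ultraproduct of global fields has property \textup{(D)}.
\end{corollary*}

Non-squares and non-$n$-th powers in number fields were first treated in \cite{Poo09} and \cite{CTvG}. The formulae of \cite{Dit18} grow with a ray class group of $K$, and their correctness rests on the classification of finite simple groups, which we do not need. Hu (\cite{Hu26}) has given another proof of (D) for global fields. Recent preprints show that all listable sets are diophantine over a number field (\cite{HTP26}) and that polynomial rings are diophantine in global function fields (\cite{PV26}); these concern countable fields, and we do not use them. Fields with property (D) are studied in \cite{DL19}, where the examples are global fields and fields with few finite extensions. For curves over local or large fields, diophantine definitions of valuation rings go back to \cite{KR95} and were developed in \cite{BDD} and \cite{Daa25}. To our knowledge, (1) is new already for the non-squares in $\Q_p(t)$.

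We keep the strategy of \cite{Dit18}, which is to find a positive existential sentence that holds in the extensions of degree $n$ of a field but not in the field itself. The sentence has to be different, because Chebotarev's theorem is not available: in the double cover $\mathbb G_m/q^{2\Z}\to\mathbb G_m/q^{\Z}$ of a Tate curve, every closed point splits. Ours says that some cohomology class is non-trivial at a place above a fixed place $\fp$, and trivial at all places not above $\fp$. Reciprocity forbids this in the ground field, but allows it once $\fp$ splits. Reciprocity laws have been used for definability in \cite{Koe16} and, over function fields, in \cite{DD24}. From \cite{BDD} we take the idea of applying local-global principles after extending the constants from $k$ to $k(\!(\eps)\!)$.

We prove nothing about function fields over $\R$ or $\C$. Some restriction of this kind is to be expected: by a conjecture of Koll\'ar (\cite{Kol08}), the non-squares in $\C(t)$ should not be diophantine.

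\section{Preliminaries on symbols}

Let $\ell$ be a prime. For a field $F$ of characteristic not $\ell$ with a fixed primitive $\ell$-th root of unity, write $H^j(F)=H^j(F,\Z/\ell\Z)$. The \emph{symbol} $[a]\in H^m(F)$ of a tuple $a\in(F^\times)^m$ is the cup product of the Kummer classes of its entries.

A field $k$ is \emph{large} if it is existentially closed in $k(\!(\eps)\!)$. Equivalently, the rational points of a smooth irreducible $k$-variety are dense as soon as there is one. Henselian fields and pseudofinite fields are large; see \cite{Pop96}.

\begin{definition}\label{defSuitable}
A large field $k$ is \emph{suitable} if there are a prime $\ell\neq\kar k$ and an integer $m\geq 2$, with $\ell=2$ or $m\leq 3$, such that:
\begin{enumerate}
\item $k$ has property (D), finite degree of imperfection, and a separable quadratic extension;
\item $k$ contains a primitive $\ell$-th root of unity, and $k^\times/k^{\times\ell}$ is finite;
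\item $\cd_\ell k=m-1$ and $H^{m-1}(k)\neq 0$;
\item for every function field in one variable $L/k$ with a place of degree one, every element of $H^m(L)$ is a symbol.
\end{enumerate}
\end{definition}

We treat two situations in parallel. Each comes with a field $F$, a place $\fp$ and a set $E\subseteq F^\times$.
\begin{itemize}
\item[(G)] $F$ is a global field, $m=2$, and $\ell=3$ unless $\kar F=3$, in which case $\ell=2$. The field $F$ contains a primitive $\ell$-th root of unity, so it has no real places. The place $\fp$ is finite with $v_\fp(\ell)=0$, and $E=\{1\}$.
\item[(F)] $F$ is a function field in one variable over a suitable field $k$, with $\ell$ and $m$ as in Definition \ref{defSuitable}. The place $\fp$ has degree one, and $E=k^\times$.
\end{itemize}
From now on, places are normalised discrete valuations, trivial on $k$ in situation (F). A class \emph{vanishes at} a place if it vanishes over the completion.

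\begin{lemma}\label{lemNormEquation}
There is a polynomial $\Phi$, depending only on $\ell$, $m$ and the root of unity, such that for every field $F'\supseteq F$ and every $a\in(F'^\times)^m$ we have $[a]=0$ if and only if the equation
\begin{equation}\label{eqNorm}
\Phi(a_1,\dotsc,a_{m-1};\mathbf Y)=a_m
\end{equation}
has a solution $\mathbf Y$ in $F'$.
\end{lemma}
\begin{proof}
For $m=2$ take the norm form of $F'[Z]/(Z^\ell-a_1)$. For $m=3$ take the reduced norm of the symbol algebra $(a_1,a_2)$ of degree $\ell$, by \cite[Theorem 12.2]{MS82}. For $\ell=2$ take the Pfister form $\langle\!\langle a_1,\dotsc,a_{m-1}\rangle\!\rangle$, by the Milnor conjecture (\cite{Voe03}, \cite{OVV07}).
\end{proof}

\begin{lemma}\label{lemReciprocity}
In either situation the following hold.
\begin{enumerate}
\item A symbol $[a]\in H^m(F)$ vanishes at every place $v$ with $v(\ell)=v(a_1)=\dotsb=v(a_m)=0$.
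\item A class in $H^m(F)$ which vanishes at all places other than $\fp$ vanishes at $\fp$.
\item Let $L/F$ be finite, and let $\fP\neq\fQ$ be places of $L$ above $\fp$ with $L_\fP=F_\fp$. Then some symbol in $H^m(L)$ does not vanish at $\fP$, but vanishes at every place other than $\fP$ and $\fQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
In situation (G) this is the description of the Brauer group by local invariants. For (3), take the class with invariants $1/\ell$ at $\fP$ and $-1/\ell$ at $\fQ$, which is that of a cyclic algebra of degree $\ell$.

In situation (F), the residue field $k(v)$ at any place of $F$ or $L$ has $H^m(k(v))=0$. Hence the residue map $\partial_v$ identifies $H^m$ of the completion with $H^{m-1}(k(v))$. This gives (1). Part (2) follows from the reciprocity law $\sum_v\operatorname{cor}_{k(v)/k}\partial_v\alpha=0$, which holds over any base field (\cite[Proposition 2.2]{Ros96}), since $k(\fp)=k$.

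For (3), let $U$ be the regular projective model of $L/k$ with the point $\fQ$ removed. This is an affine curve, so its cohomology over the separable closure of $k$ vanishes in degrees above $1$ (\cite[VI.7.2]{Mil80}). As $\cd_\ell k=m-1$, the Hochschild--Serre spectral sequence gives $H^{m+1}(U,\Z/\ell\Z)=0$. The localisation sequence
\[ H^m(L)\longrightarrow\bigoplus_{v\in U}H^{m-1}(k(v))\longrightarrow H^{m+1}(U,\Z/\ell\Z) \]
therefore provides a class whose only non-zero residue on $U$ is a given non-zero element of $H^{m-1}(k)$ at $\fP$. It is a symbol since $k$ is suitable.
\end{proof}

We next need a way to certify that a symbol vanishes at many places at once. Let $\cA$ be a commutative $F$-algebra, $a\in(\cA^\times)^m$ and $h\in\cA$. We write $V(a,h)$ for the following statement:
\begin{quotation}
There is an $\eps\in E$ such that \eqref{eqNorm} has a solution in the algebra $\cA[Z]/(Z^\ell-a_1-(\eps h)^\ell)$.
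\end{quotation}
In situation (F) it will be analysed with a theorem of Harbater, Hartmann and Krashen.

\begin{theorem}[{\cite[Theorem 3.2.3]{HHK14}}]\label{thmHHK}
Let $\mathcal X$ be a regular projective curve over a complete discrete valuation ring of residue characteristic not $\ell$, with function field $M$, and let $j\geq2$. A class in $H^j(M,\mu_\ell^{\otimes(j-1)})$ is zero if, for every point $x$ of the closed fibre, it becomes zero over the fraction field of $\widehat\cO_{\mathcal X,x}$.
\end{theorem}

\begin{proposition}\label{propCertificate}
In either situation the following hold.
\begin{enumerate}
\item Let $a\in(F^\times)^m$ and $h\in F^\times$ satisfy $V(a,h)$ in $F$. Then $[a]$ vanishes at every place $v$ with $v(a_1/h^\ell)>2v(\ell)$.
\item Let $L/F$ be finite, $a\in(L^\times)^m$ and $h\in L$. Suppose that the set of places at which $[a]$ does not vanish is non-empty, and that each $v$ in this set satisfies $v(\ell)=0$ and $v(h^\ell/a_1)>0$. Then $V(a,h)$ holds in $L$.
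\end{enumerate}
\end{proposition}
\begin{proof}
For (1), note that $v(\eps)=0$. By Hensel's Lemma, $a_1+(\eps h)^\ell$ is an $\ell$-th power in $F_v$. So the algebra in the statement $V(a,h)$ maps to $F_v$, and Lemma \ref{lemNormEquation} applies.

Consider (2) in situation (G). The hypothesis implies $a_1+h^\ell\neq0$, so $L[Z]/(Z^\ell-a_1-h^\ell)$ is a product of fields. Let $M$ be a factor, and consider a place of $M$ above a place $v$ of $L$. Either $[a]$ vanishes at $v$, or $1+h^\ell/a_1$ is an $\ell$-th power in $L_v$; in the second case $a_1$ is an $\ell$-th power in the completion of $M$. Thus $[a]$ vanishes at all places of $M$, hence in $H^2(M)$, and \eqref{eqNorm} is soluble in each factor.

In situation (F), we first let $\eps$ be an indeterminate. Let $\mathcal L$ be the fraction field of the domain $L\otimes_k k(\!(\eps)\!)$. The algebra $\mathcal L[Z]/(Z^\ell-a_1-(\eps h)^\ell)$ is a product of fields; let $M$ be a factor. Let $C$ be the regular projective model of $L/k$, and choose a regular projective model $\mathcal X$ of $M$ over $k[\![\eps]\!]$ which dominates $C\times_k k[\![\eps]\!]$. Take a point $x$ of its closed fibre and put $R=\widehat\cO_{\mathcal X,x}$. There are two cases.

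If $h^\ell/a_1$ is regular at the image of $x$ in $C$, then $1+\eps^\ell h^\ell/a_1$ is an $\ell$-th power in $R$, because $\eps$ lies in the maximal ideal. So $a_1$ is an $\ell$-th power in the fraction field of $R$. Otherwise the image of $x$ is a closed point $v$ at which $[a]$ vanishes. The local homomorphism $\widehat\cO_{C,v}\to R$ does not kill a uniformiser taken from $L$, so it embeds $L_v$ into the fraction field of $R$. In both cases $[a]$ becomes zero over that field. By Theorem \ref{thmHHK}, $[a]=0$ in $H^m(M)$.

Hence \eqref{eqNorm} has a solution in $\mathcal L[Z]/(Z^\ell-a_1-(\eps h)^\ell)$. Its coordinates with respect to $1,Z,\dotsc,Z^{\ell-1}$ lie in $(L\otimes_k S)[1/g]$ for some finitely generated $k$-algebra $S\subseteq k(\!(\eps)\!)$ containing $\eps^{\pm1}$ and some non-zero $g\in L\otimes_k S$. Expand $g$ in a $k$-basis of $L$, and enlarge $S$ so that one of the coefficients becomes a unit. As $k$ is large, there is a $k$-homomorphism $S\to k$. It extends to an $L$-homomorphism $(L\otimes_k S)[1/g]\to L$ which sends $\eps$ into $k^\times$, and the image of our solution proves $V(a,h)$.
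\end{proof}

\subsection{First-order definability}

Let $K$ be any field. A statement about a commutative $K$-algebra $\cA$ will be called \emph{positive existential} if it is built from polynomial equations over $K$ by conjunctions, disjunctions and existential quantifiers, each ranging over $\cA$ or over a specified subset of $K$. Such statements are preserved by $K$-algebra homomorphisms. For $\cA=K[Z]/(f)$ with $f$ monic of given degree, expansion in the powers of $Z$ turns them into positive existential conditions on the coefficients of $f$. A root of $f$ gives a homomorphism $\cA\to K$. So if a positive existential statement is false in $K$ and true in $K[Z]/(f)$, then $f$ has no root. This is the mechanism of \cite[Lemma 5.1]{Dit18}.

\begin{lemma}\label{lemFactors}
Suppose that for each $n\geq2$ there is a diophantine set $R_n'\subseteq R_n(K)$ containing all irreducible monic polynomials of degree $n$. Then $K$ has property \textup{(D)}. If $K$ has finite degree of imperfection, it is enough that $R_n'$ contain the separable ones.
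\end{lemma}
\begin{proof}
A monic polynomial has no root if and only if it is a product of members of the sets $R_j'$. For the second claim, let $\kar K=p>0$. Expansion in a finite $K^p$-basis of $K$ containing $1$ shows that $K\setminus K^p$ is diophantine. We now allow as factors the polynomials $g(Z^q)$ with $g\in R_j'$ and $q\geq 1$ a power of $p$, and the polynomials $Z^q-c$ with $c\notin K^p$ and $q>1$ a power of $p$. These have no roots, and include all irreducible monic polynomials of degree at least $2$.
\end{proof}

\begin{lemma}\label{lemDescent}
If a finite extension $K'$ of $K$ has property \textup{(D)}, then so does $K$.
\end{lemma}
\begin{proof}
A monic $f\in K[Z]$ has no root in $K$ if and only if $f=g\prod_i(Z-\rho_i)$, with all $\rho_i\in K'\setminus K$ and $g\in K'[Z]$ monic without a root in $K'$. Expand this condition in a $K$-basis of $K'$ containing $1$.
\end{proof}

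\begin{lemma}\label{lemComplete}
A complete discretely valued field $K$ has property \textup{(D)} if its residue field does.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformiser. The valuation ring $\cO$ is defined by the formula $\exists y\,(y^2+y=\pi x^2)$. Fix $n\geq 2$, and let $\mathcal G$ be the set of monic polynomials over $\cO$ of degree between $2$ and $n$ whose reduction has no root. It is diophantine, as one sees by reading equations over the residue field as congruences modulo $\pi\cO$.

Call an element of a $K$-algebra small if it satisfies a monic equation of degree $n$ whose lower coefficients lie in $\pi\cO$. Consider the statement that $\pi$ is a product of two small elements, or that $g(x)$ is small for some $x$ and some $g\in\mathcal G$. It is false in $K$. It is true in every field extension of degree $n$, since there the ramification index or the residue degree exceeds $1$. Now apply Lemma \ref{lemFactors}.
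\end{proof}

\section{An interlude on restriction to curves}\label{secCurves}

The purpose of this section is to express, inside a function field in several variables, statements about the curves lying on a model of it. The outcome is Proposition \ref{propTransfer}.

Let $k$ be a large field with a separable quadratic extension, and let $d\geq1$. Let $G\in k[T_1,\dotsc,T_d,Y]$ be absolutely irreducible and monic in $Y$, with zero locus $X$ and function field $K=k(t_1,\dotsc,t_d,y)$. Write $X^\circ\subseteq X$ for the open set where $\partial G/\partial Y\neq0$; it is \'etale over $\A^d$. We assume $X^\circ(k)\neq\emptyset$, so that $X^\circ(k)$ is dense in $X$.

To a point $\Lambda=(\lambda_i,\mu_i)_{2\leq i\leq d}$ of $\A^{2d-2}$ we attach the functions
\[ x_i=t_i-\lambda_i-\mu_it_1\qquad(2\leq i\leq d). \]
They cut out a line in $\A^d$, also denoted $\Lambda$, and a subscheme $C_\Lambda\subseteq X$. The latter is a plane curve of degree at most $\deg G$ in the coordinates $t_1,y$. If $d=1$, there is just one $\Lambda$, and $C_\Lambda=X$.

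We use Bertini's theorem (\cite[I.6]{Jou83}) in the following form. If $W$ is a geometrically integral variety which is \'etale over $\A^d$, then the preimage in $W$ of a general line is geometrically integral. If $W$ is only integral, then the preimage of a general $k$-rational line is integral, because the geometric components of $W$ are conjugate.

In particular there is a non-empty open set $U\subseteq\A^{2d-2}$ over which the $C_\Lambda$ are geometrically integral. A \emph{flag} is a pair $(\Lambda,P)$ with $\Lambda\in U(k)$ and $P\in C_\Lambda(k)\cap X^\circ$. Since $X^\circ(k)$ is dense in $X$, the $\Lambda$ which belong to flags are dense in $\A^{2d-2}$.

The next lemma is of a well-known kind; compare \cite{Koe02}.

\begin{lemma}\label{lemConstants}
The subfield $k$ is diophantine in $K$. Hence so is the set of flags.
\end{lemma}
\begin{proof}
Choose $g>(\deg G)^2$ with $2g+1\neq0$ in $k$, and let $\Gamma$ be the curve $\eta^2+\eta=\xi^{2g+1}$, of genus $g$. Two general geometric points of $X$ lie on a common $C_\Lambda$ with $\Lambda\in U$. So a non-constant rational map from $X$ to $\Gamma$ would restrict to a non-constant map from a curve of genus less than $g$, which is impossible. Thus $\Gamma(K)=\Gamma(k)$.

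For $\gamma\in k$, Hensel's Lemma gives points of $\Gamma$ over $k[\![\eps]\!]$ with $\xi$-coordinates $\eps$ and $\gamma\eps$. By largeness there are such points over $k$, with some $\eps\in k^\times$. So $k$ is the set of quotients of $\xi$-coordinates of points in $\Gamma(K)$.
\end{proof}

Write the separable quadratic extension of $k$ as $k'=k(\theta)$, with $\theta+\bar\theta=1$, and put $c=\theta\bar\theta$. Conjugation, the norm $\N$ and the trace $\Tr$ extend to $k'\otimes_k R$ for any $k$-algebra $R$. Let $\Pi_\nu\subset k[x]$ and $\Pi'_\nu\subset k'[x]$ be the spaces of polynomials of degree at most $\nu$, and put
\[ \tau=1-\N(1+\theta x)=-x(1+cx). \]
We shall twice use Hensel's Lemma in this form: if a polynomial map between $k$-vector spaces has surjective differential at $z$, then over $k[\![\eps]\!]$ it attains every value congruent to its value at $z$, at a point congruent to $z$.

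\begin{lemma}\label{lemPell}
\leavevmode
\begin{enumerate}
\item If $H\in k'[x]$ has degree $\nu$ and is coprime to $\bar H$, then the map $\Pi'_\nu\to\Pi_{2\nu}$, $\xi\mapsto\Tr(\bar H\xi)$, is surjective.
\item For each $r\geq2$ there are $A,B\in k'[x]$ of degrees $r$ and $r-1$, each coprime to its conjugate, with $\N(A)+\tau\N(B)=1$.
\item For such $A,B$, the map $\Pi'_r\oplus\Pi'_{r-1}\to\Pi'_{2r}$, $(\xi,\eta)\mapsto\bar A\xi+\tau\bar B\eta$, is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), an element of the kernel is divisible by $H$, so it is $\gamma H$ with $\gamma\in k'$ of trace $0$. The kernel therefore has dimension $1$ over $k$, while source and target have dimensions $2\nu+2$ and $2\nu+1$.

For (2), define $U_0=0$, $U_1=1$ and $U_{j+1}=(x+2)U_j-U_{j-1}$. Then $U_r$ is monic of degree $r-1$, and $U_r^2-(x+2)U_rU_{r-1}+U_{r-1}^2=1$ by induction. So $A_0=(1+\theta x)U_r-U_{r-1}$ has degree $r$ and satisfies $\N(A_0)=1-\tau U_r^2$. A common zero of $A_0$ and $\bar A_0$ would be a zero of $xU_r$, where $\N(A_0)$ has the value $1$; hence they are coprime. By (1), the map $\N\colon\Pi'_r\to\Pi_{2r}$ has surjective differential at $A_0$. So the equation
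\[ \N(A)=1-\tau\N(U_r+\eps\theta) \]
has a solution $A\equiv A_0$ over $k[\![\eps]\!]$. By largeness it has a solution over $k$, with some $\eps\in k^\times$, in which $A$ is still of degree $r$ and coprime to $\bar A$. Take $B=U_r+\eps\theta$, which differs from $\bar B$ by a non-zero constant.

In (3), the polynomials $\bar A$ and $\tau\bar B$ are coprime, and the second has degree $r+1$. So the map is injective, and both sides have dimension $2r+1$ over $k'$.
\end{proof}

Let $(\Lambda,P)$ be a flag, and put $x_1=t_1-t_1(P)$. Write $\cO_{X,\Lambda}$ for the local ring of $X$ at the generic point of $C_\Lambda$. It is regular with parameters $x_2,\dotsc,x_d$. Taking orders of vanishing along $x_d,x_{d-1},\dotsc,x_2$ in turn defines a valuation $v_\Lambda$ on $K$, independent of $P$, which dominates $\cO_{X,\Lambda}$ and has residue field $k(C_\Lambda)$. Let $w$ be its composite with the valuation of $k(C_\Lambda)$ at $P$. Then $w$ dominates $\cO_{X,P}$, its residue field is $k$, and its value group is free on $w(x_1),\dotsc,w(x_d)$.

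\begin{lemma}\label{lemSandwich}
There are sets $D_{\Lambda,P}\subseteq K$, diophantine uniformly in the flag, such that $\cO_{X,P}\subseteq D_{\Lambda,P}\subseteq\cO_w$.
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dotsc,d\}$ put $\tau_I=\prod_{i\in I}\tau(x_i)$. For $1\leq j\leq d$ let
\[ S_j=\Big\{\sum_{I\ni j}\tau_I\N(z_I)\colon z_I\in k'\otimes_kK,\ \sum_I\tau_I\N(z_I)=1\Big\}. \]
The norm form of $k'/k$ is anisotropic over the residue field of $w$, so the value of a non-zero $\N(z_I)$ is divisible by $2$. As $w(\tau(x_i))=w(x_i)$, the non-zero terms $\tau_I\N(z_I)$ have distinct values. Their sum being $1$, those with $I\neq\emptyset$ have positive value. Hence $S_j\subseteq\fm_w$.

We claim that
\begin{equation}\label{eqPolys}
\tau(x_j)\,k[x_1,\dotsc,x_d]\subseteq k\cdot(S_j-S_j),
\end{equation}
where operations on sets are performed elementwise. By symmetry let $j=d$. Given $g\in k[x_1,\dotsc,x_d]$, choose $r\geq2$ with $\deg g\leq 2r-2$, and take $A,B$ from Lemma \ref{lemPell}. Consider the form
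\[ q(z)=\sum_{I\subseteq\{1,\dotsc,d-1\}}\tau_I\N(z_I). \]
Let $H$ be $A$ or $B$, and let $\nu=\deg H$. Restrict $z_I$ to the polynomials over $k'$ of degree at most $\nu$ in $x_d$, at most $r-1$ in $x_i$ for $i\in I$, and at most $r$ in the remaining variables. Then $q$ takes values in $\Pi_{2r}^{\otimes(d-1)}\otimes\Pi_{2\nu}$. At the point
\[ z^H_I=H(x_d)\prod_{i\in I}B(x_i)\prod_{i<d,\ i\notin I}A(x_i) \]
its value is $\N(H(x_d))$, and its differential is
\[ (\xi_I)_I\longmapsto\Tr\Big(\bar H(x_d)\sum_I\xi_I\prod_{i\in I}(\tau\bar B)(x_i)\prod_{i<d,\ i\notin I}\bar A(x_i)\Big). \]
The inner sum is the tensor product of $d-1$ copies of the bijection in Lemma \ref{lemPell}(3) with the identity of $\Pi'_\nu$. By Lemma \ref{lemPell}(1), applied to the coefficient of each monomial in $x_1,\dotsc,x_{d-1}$, the differential is therefore surjective. So the equations
\[ q(z)=\N(A(x_d))-\eps\tau(x_d)g,\qquad q(z')=\N(B(x_d))+\eps g \]
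can be solved over $k[\![\eps]\!]$, and hence over $k$ for some $\eps\in k^\times$. Now
\[ q(z)+\tau(x_d)q(z')=1=q(z^A)+\tau(x_d)q(z^B), \]
so $\tau(x_d)q(z')$ and $\tau(x_d)q(z^B)$ lie in $S_d$. Their difference is $\eps\tau(x_d)g$, which proves \eqref{eqPolys}.

It follows that $M_0=\sum_j(1+cx_j)^{-1}k\cdot(S_j-S_j)$ lies in $\fm_w$ and contains the ideal $(x_1,\dotsc,x_d)$ of $k[x_1,\dotsc,x_d]$. The ring $k[X]$ is free over $k[x_1,\dotsc,x_d]$ on the $(y-y(P))^i$ with $0\leq i<\deg_YG$. Thus
\[ M=M_0+\sum_{0<i<\deg_YG}(y-y(P))^i(k+M_0) \]
lies in $\fm_w$ and contains the ideal of $P$ in $k[X]$. We take $D_{\Lambda,P}=(k+M)/(1+M)$. By Lemma \ref{lemConstants}, all these sets are diophantine uniformly in the flag.
\end{proof}

To a flag we attach the following data: the field $F=k(C_\Lambda)$, its place $\fp$ at $P$, and the elements $s_1=t_1-t_1(P)$ and $s_2=y-y(P)$ of $F$. Since $P\in X^\circ$, the place $\fp$ has degree one, it is the only common zero of $s_1$ and $s_2$, and $s_1$ is a uniformiser at $\fp$.

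\begin{proposition}\label{propTransfer}
Let $\varphi(\mathbf c)$ be a positive existential formula in $n$ free variables, whose equations have coefficients in $k[s_1,s_2]$ and whose quantifiers range over $F$, $\cO_\fp$ or $k$. There is a diophantine set $S\subseteq K^n$ with the following properties.
\begin{enumerate}
\item If $\mathbf c\in S$, then for some flag the entries of $\mathbf c$ are $v_\Lambda$-integral and their residues satisfy $\varphi$.
\item If for some flag the entries of $\mathbf c$ lie in $\cO_{X,\Lambda}$ and their residues satisfy $\varphi$, then $\mathbf c\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\Lambda$ belonging to a flag, let $D_\Lambda$ be the union of the $D_{\Lambda,P}$ over all flags $(\Lambda,P)$, and let $J_\Lambda=x_2D_\Lambda+\dotsb+x_dD_\Lambda$ (so $J_\Lambda=\{0\}$ if $d=1$). As $k$ is large, the points $P$ which occur are dense in $C_\Lambda$. Hence $\cO_{X,\Lambda}\subseteq D_\Lambda\subseteq\cO_{v_\Lambda}$. Consequently $J_\Lambda$ contains the maximal ideal of $\cO_{X,\Lambda}$ and is contained in $\fm_{v_\Lambda}$.

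In $\varphi$, let the quantifiers over $F$ and $\cO_\fp$ range over $D_\Lambda$ and $D_{\Lambda,P}$ instead. Read $s_1$ and $s_2$ as the elements $t_1-t_1(P)$ and $y-y(P)$ of $K$, and replace each equation $g=0$ by $g\in J_\Lambda$. Add the condition $\mathbf c\in D_\Lambda^n$, and quantify existentially over the flag. This defines a diophantine set $S$. Reducing witnesses modulo $\fm_{v_\Lambda}$ proves (1). Lifting witnesses from $F$ to $\cO_{X,\Lambda}$ and from $\cO_\fp$ to $\cO_{X,P}$ proves (2).
\end{proof}

\section{A criterion for proper extensions from reciprocity}

We return to situations (G) and (F), and fix $n\geq2$. Let $s_1,s_2\in F$ be elements whose only common zero is $\fp$, with $s_1$ a uniformiser at $\fp$. Such elements exist by weak approximation. We need two auxiliary sets.

The first is a set $\mathcal G$ of monic polynomials over $\cO_\fp$ whose reductions have no root. In situation (G) it consists of one polynomial with irreducible reduction for each degree $2,\dotsc,n$. In situation (F) it is $R_2(k)\cup\dotsb\cup R_n(k)$, which is diophantine over $k$.

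The second is a finite set $\mathcal B\subset(F^\times)^m$. Choose representatives in $F^\times$ for the finite group $F_\fp^\times/F_\fp^{\times\ell}$, and let $\mathcal B$ consist of those $m$-tuples of representatives whose symbol does not vanish at $\fp$. In situation (G) there are $\ell^2$ representatives. In situation (F) we have $F_\fp=k(\!(s_1)\!)$, and we use the elements $\gamma s_1^i$ with $0\leq i<\ell$ and $\gamma$ in a fixed set of representatives of $k^\times/k^{\times\ell}$. Which tuples of these belong to $\mathcal B$ then depends only on $k$.

\begin{definition}\label{defSentence}
Let $\cA$ be a commutative $F$-algebra and $z\in\cA$. An element $x\in\cA$ is \emph{$z$-small} if $zx^n=s_1u$ for some $u\in\cA$ which satisfies a monic equation of degree $n$ over $\cO_\fp$. We write $\chi(z)$ for the statement that one of the following holds.
\begin{itemize}
\item[(a)] The element $s_1$ is a product of two $z$-small elements.
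\item[(b)] There are $x\in\cA$ and $g\in\mathcal G$ such that $g(x)$ is $z$-small.
\item[(c)] There are $a\in(\cA^\times)^m$, $b\in\mathcal B$, $u_1,\dotsc,u_m\in\cA$ and $z$-small elements $y_1,\dotsc,y_m$ such that
\[ a_j=b_ju_j^\ell(1+y_j)\qquad(1\leq j\leq m), \]
and such that $V(a,h)$ holds for each of the elements
\[ h=\ell^{-2}s_i^{\ell}a_j^{\pm1}\qquad(1\leq i\leq2,\ 1\leq j\leq m). \]
\end{itemize}
Finally, $\psi_n$ is the statement that there are $z_1,\dotsc,z_n\in\cA$ with $z_1+\dotsb+z_n=1$ and $\chi(z_i)$ for all $i$.
\end{definition}

The statement $\psi_n$ is positive existential. Its quantifiers range over $\cA$, over $\cO_\fp$ and, in situation (F), over $k$.

\begin{theorem}\label{thmCriterion}
The statement $\psi_n$ is false in $F$, and true in every field extension $L/F$ of degree $n$.
\end{theorem}
\begin{proof}
Suppose that $\psi_n$ holds in $F$. One of the $z_i$, call it $z$, has $v_\fp(z)\leq0$. Then all $z$-small elements have positive valuation at $\fp$. This excludes (a), as $s_1$ is a uniformiser. It also excludes (b), since $x$ would be integral and would reduce to a root of the reduction of $g$. So (c) holds. The $1+y_j$ are $\ell$-th powers in $F_\fp$, hence $[a]$ agrees with $[b]$ over $F_\fp$ and does not vanish at $\fp$.

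Let $v\neq\fp$ be a place, and put $\mu=\max_j\lvert v(a_j)\rvert$. If $\mu=v(\ell)=0$, then $[a]$ vanishes at $v$ by Lemma \ref{lemReciprocity}(1). Otherwise choose $i$ with $v(s_i)\leq0$, and choose $j$ and a sign with $v(a_j^{\pm1})=-\mu$. The corresponding $h$ has $v(h)\leq-\mu-2v(\ell)$, so
\[ v(a_1/h^\ell)\geq(\ell-1)\mu+2\ell\,v(\ell)>2v(\ell). \]
By Proposition \ref{propCertificate}(1), $[a]$ again vanishes at $v$. This contradicts Lemma \ref{lemReciprocity}(2).

Now let $L/F$ have degree $n$, and let $\fP$ be a place of $L$ above $\fp$. We first show that one of (a), (b), (c) holds in $L$ if ``$z$-small'' is replaced by ``of positive valuation at $\fP$''.

If the ramification index of $\fP$ exceeds $1$, then (a) holds, with one factor a uniformiser at $\fP$. If the residue degree exceeds $1$, then some $g\in\mathcal G$ has a root in the residue field of $\fP$, and (b) holds.

In the remaining case $L_\fP=F_\fp$. The local degrees above $\fp$ add up to $n\geq2$, also when $L/F$ is inseparable, so there is a second place $\fQ$ above $\fp$. Take a symbol $[a]$ as in Lemma \ref{lemReciprocity}(3). After multiplying the $a_j$ by $\ell$-th powers, we may assume that their valuations at $\fP$ and at $\fQ$ lie in $\{0,\dotsc,\ell-1\}$. For $v\in\{\fP,\fQ\}$ we have $v(\ell)=0$ and $v(s_i)\geq1$. Therefore each $h$ in (c) satisfies $v(h)\geq1$, and so $v(h^\ell/a_1)>0$. Proposition \ref{propCertificate}(2) gives $V(a,h)$. Since $[a]$ does not vanish at $\fP$, there is a $b\in\mathcal B$ such that all $a_j/b_j$ are $\ell$-th powers in $L_\fP$. Approximating their $\ell$-th roots by elements $u_j\in L$, we obtain (c).

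Fix such witnesses for each of the at most $n$ places $\fP$ above $\fp$. By the Chinese Remainder Theorem, the integral closure of $\cO_\fp$ in $L$ contains elements $z_\fP$ with sum $1$ such that each $z_\fP$ vanishes to an arbitrarily high prescribed order at the other places above $\fp$. Let $x$ be one of the finitely many elements which are required to be small for $\fP$. Then $z_\fP x^n/s_1$ is integral at $\fP$, because $v_\fP(s_1)\leq n$. It is integral at the other places above $\fp$ if the prescribed order is large. Its characteristic polynomial then shows that $x$ is $z_\fP$-small. Hence $\chi(z_\fP)$ holds for all $\fP$. Since $\chi(0)$ is true by (a), we may take the remaining $z_i$ to be $0$.
\end{proof}

\begin{remark}\label{remUniform}
In situation (F), the condition that $F[Z]/(f)$ satisfies $\psi_n$ is a formula in the coefficients of $f$ of the kind allowed in Proposition \ref{propTransfer}. With $s_1$ and $s_2$ regarded as symbols, it depends only on $k$ and $n$. In situation (G), the length of $\psi_n$ is bounded in terms of $n$, because $\lvert\mathcal G\rvert=n-1$ and $\lvert\mathcal B\rvert\leq\ell^4\leq 81$.
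\end{remark}

\section{Proofs of the main results}

\begin{theorem}\label{thmGeneral}
Let $k$ be a field, every finite extension of which is contained in a suitable finite extension. Then every finitely generated extension $K$ of $k$ has property \textup{(D)}.
\end{theorem}
\begin{proof}
By Lemma \ref{lemDescent} we may replace $K$ by a finite extension. This settles the case where $K/k$ is algebraic, so let the transcendence degree be $d\geq1$. A compositum of $K$ with an algebraic closure $\bar k$ of $k$ is separably generated over $\bar k$. It is therefore the function field $\bar k(t_1,\dotsc,t_d,y)$ of a hypersurface $G=0$, with $G$ irreducible, and monic and separable in $Y$. Choose a suitable finite extension $k_1/k$ over which $G$ and a point with $\partial G/\partial Y\neq0$ are defined, and such that $K\subseteq k_1(t_1,\dotsc,t_d,y)$. Replacing $k$ by $k_1$ and $K$ by this finite extension, we are in the setting of Section \ref{secCurves} with $k$ suitable. The data attached to any flag are then in situation (F).

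Let $n\geq2$. Apply Proposition \ref{propTransfer} to the formula of Remark \ref{remUniform}, and call the resulting diophantine set $R_n'$. Suppose that $f\in R_n'$ has a root in $K$. For the flag given by Proposition \ref{propTransfer}(1), this root is $v_\Lambda$-integral, so the reduction $\bar f$ has a root in $F=k(C_\Lambda)$. As $\psi_n$ holds in $F[Z]/(\bar f)$, it then holds in $F$, contrary to Theorem \ref{thmCriterion}. Thus $R_n'\subseteq R_n(K)$.

Now let $f\in K[Z]$ be monic, separable and irreducible of degree $n$. Choose a non-empty affine open set $X'\subseteq X^\circ$ on which the coefficients of $f$ are regular and its discriminant is invertible. Then $W=\operatorname{Spec}k[X'][Z]/(f)$ is integral and \'etale over $\A^d$. By Bertini's theorem and the density of the lines belonging to flags, there is a flag $(\Lambda,P)$ such that the preimage of $\Lambda$ in $W$ is non-empty and integral. So the coefficients of $f$ lie in $\cO_{X,\Lambda}$, and $\bar f$ is irreducible over $k(C_\Lambda)$. Theorem \ref{thmCriterion} and Proposition \ref{propTransfer}(2) give $f\in R_n'$.

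Since $K$ has finite degree of imperfection, Lemma \ref{lemFactors} completes the proof.
\end{proof}

To apply this to local fields we quote the following result, which for $p$-adic fields is \cite[Theorem 3.5]{PS10}.

\begin{theorem}[{\cite[Theorem 1.1]{Sur20}}]\label{thmSuresh}
Let $k$ be a non-archimedean local field which contains a primitive $\ell$-th root of unity, where $\ell$ is a prime different from the residue characteristic. If $L$ is the function field of a smooth projective curve over $k$, then every element of $H^3(L)$ is a symbol.
\end{theorem}

\begin{proposition}\label{propExamples}
Theorem \ref{thmGeneral} applies to the following fields $k$:
\begin{enumerate}
\item non-archimedean local fields;
\item pseudofinite fields of characteristic not $2$;
\item the fields $k_0(\!(x_1)\!)\dotsm(\!(x_r)\!)$ with $r\geq1$, where $k_0$ is $\C$, $\R$ or a finite field of odd characteristic.
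\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), choose a prime $\ell$ different from the residue characteristic. We show that a finite extension $k_1/k$ containing the $\ell$-th roots of unity is suitable, with $m=3$. It has property (D) by Lemma \ref{lemComplete}, and the rest of conditions (1)--(3) of Definition \ref{defSuitable} is standard. A function field $L$ as in condition (4) acquires a smooth projective model after a finite purely inseparable extension of the constants. Such an extension does not change the cohomology ring, so (4) follows from Theorem \ref{thmSuresh}.

In cases (2) and (3), take $\ell=2$ and let $k_1/k$ be a finite extension containing $\sqrt{-1}$. Then $k_1$ is pseudofinite, or it is an $r$-fold iterated complete discretely valued field whose last residue field is $\C$ or finite. Put $m=2$, $m=r+1$ or $m=r+2$, respectively. A pseudofinite field has just one extension of each degree $n$. So it has property (D), by Lemma \ref{lemFactors} applied to the statement that a fixed irreducible polynomial of degree $n$ has a root in $k_1[Z]/(f)$. In case (3), property (D) follows from Lemma \ref{lemComplete}. The other parts of conditions (1)--(3) are again standard.

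Finally, $k_1$ is a $C_{m-1}$-field, by the Chevalley--Warning theorem and \cite{Gre66}. Hence a function field in one variable $L/k_1$ is $C_m$. By the Milnor conjecture, a non-zero class in $H^m(L)$ comes from an anisotropic quadratic form in the $m$-th power of the fundamental ideal. This form has dimension at most $2^m$, so it is similar to a Pfister form by the Arason--Pfister theorem. The class is therefore a symbol.
\end{proof}

This proves part (1) of the main theorem. Part (2) is the following.

\begin{theorem}\label{thmGlobal}
For every $n$ there is an $N$ such that, for every global field $K$, the set $R_n(K)$ is the projection of the zero set of a polynomial over $K$ of degree at most $N$ in at most $N$ variables.
\end{theorem}
\begin{proof}
Choose $\ell$ as in situation (G), and let $F$ be obtained from $K$ by adjoining a primitive $\ell$-th root of unity, so that $[F:K]\leq2$. Choose a place $\fp$ of $F$ with $v_\fp(\ell)=0$. By \cite[Proposition 2.9 and the proof of Corollary 2.13]{Dit18}, we have $\cO_\fp=T(A)+T(A')$ for two quaternion algebras $A,A'$ over $F$, where $T$ denotes the set of differences of reduced traces of elements of reduced norm $1$. This is a diophantine definition of $\cO_\fp$ whose length is bounded absolutely.

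For $2\leq j\leq n$, let $R_j'$ be the set of monic $f\in F[Z]$ of degree $j$ such that $F[Z]/(f)$ satisfies $\psi_j$. By Theorem \ref{thmCriterion}, $R_j'$ is contained in $R_j(F)$ and contains all irreducible monic polynomials of degree $j$. By Remark \ref{remUniform}, it has a positive existential definition whose length is bounded in terms of $n$. The constructions in Lemmas \ref{lemFactors} and \ref{lemDescent} now yield such a definition of $R_n(K)$ over $K$. We turn it into a single equation, using products for disjunctions and an anisotropic binary quadratic form over $K$ for conjunctions. Its degree and number of variables remain bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of the corollaries]
Let $K$ be finitely generated over a non-archimedean local field. Applying (D) to $Z^n-c$ shows that the non-$n$-th powers are diophantine. The definitions of the $R_n(K)$ remain valid in elementary extensions of $K$, and existential formulae pass to larger fields. So $K^\ast$ is relatively algebraically closed in $K^{\ast\ast}$, as in \cite[Corollary 5.3]{Dit18}. Since $K$ has finite degree of imperfection, it is shown in \cite[Section 2]{DL19} that $K^{\ast\ast}/K^\ast$ is then regular. By \cite[Theorem 1.1]{DL19}, regularity of all these extensions is equivalent to the existence of diophantine criteria for primality of ideals. Irreducibility is the case of a non-zero principal ideal.

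For the last corollary, treat the coefficients of the polynomial in Theorem \ref{thmGlobal} as parameters, and apply \L o\'s's theorem.
\end{proof}

\end{document}
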